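# On Polarities and the Execution Formula in Operator Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when Girard's execution formula, extended from nilpotent operators to arbitrary contractions, is independent of the order in which cuts are eliminated. This is the Church–Rosser property on which models of Geometry of Interaction (GoI) rest. We treat both of its usual formulations.

(i) In a von Neumann algebra, a feedback has a positive and a negative part, and either can be executed first. We prove that the order is irrelevant for all feedbacks on a hermitian contraction $h$ if and only if $h$ is *polarized*. In a factor, this means that one of the points $\pm1$ has a neighbourhood whose spectral projection is finite. The mechanism is the modular law for projections. It follows that the normal form theorem of Girard's GoI IV holds in finite von Neumann algebras and fails in all others.

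(ii) The contractions over a unital C\*-algebra form a traced monoidal category if and only if the algebra is a finite Rickart algebra. The trace axioms alone force the feedback equation, so the trace is unique.

Finally, in any GoI situation of Hilbert space contractions with the standard exponential, all decompositions of an object commute. Hence the unitary matrices that can be adjoined to Girard's original model are exactly the monomial ones.

**Contents.** 1. Introduction. 2. Cut-systems and polarized feedback. 3. Polarities and confluence. 4. Constructing traced categories of contractions. 5. GoI situations on Hilbert spaces. 6. Conclusion and Future Work. 7. Appendices.

## 1 Introduction

Girard's Geometry of Interaction [Gi89] represents a proof by an operator and cut-elimination by the solution of a linear equation, the *feedback equation*. The solution is given by the *execution formula*. Its essential property is associativity: cuts may be eliminated in stages, in any order. In the categorical account [AHS02, HS06], this becomes the requirement that execution be a trace in the sense of Joyal, Street and Verity [JSV96].

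Hamano and Scott [HaS15] built a GoI for multiplicative polarized linear logic (MLLP) on this basis. They start from a traced category with a reflexive object, and show that execution detects Andreoli's focusing property [An92], hence the polarities. Their examples are categories of relations. One would like to know whether the same basis is available in operator algebras, the setting for which GoI was designed.

For operators coming from proofs, execution is a finite sum. The general case is the subject of GoI IV [Gi06]. Its *normal form theorem* asserts that execution extends, by order-continuity and associativity, to all hermitian contractions. This has been taken to give an associative execution on the unit ball of every von Neumann algebra; see [Se18, §1.2]. We show that the theorem is false in that generality, and we find its exact range of validity. The answer is a polarity condition.

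- In Section 2 we recall positive and negative feedback. Like positive and negative connectives, they are respectively left and right adjoints. Every order of execution gives a value between those of two focused orders.

- Section 3 contains the main result, Theorem 3.5: *a hermitian contraction is confluent if and only if it is polarized*. For an unpolarized operator, the two focused orders can disagree by almost the largest possible amount. We deduce that an associative normal form exists exactly over the finite von Neumann algebras, even if order-continuity is given up (Corollary 3.8).

- In Section 4 we turn to traces. Bartha [Ba14] and Andrés-Martínez [AM22] constructed a trace in finite dimension. Fairbanks and Selinger [FS25] extended it to categories with pseudoinverses, using the kernel-image trace of [MSS12]. Questions about infinite dimension are raised in [Ka19, AM22, Le24]. We characterize all categories of operators whose contractions are traced, and prove that there is never more than one trace (Theorem 4.2).

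- In Section 5 we keep the exponentials and allow fewer arrows. Theorem 5.2 shows that an abelian algebra of projections, which is part of the data in [Gi11, Se18], is then forced by associativity.

- The Appendices list the trace axioms and the facts we quote about operator algebras, and contain two omitted proofs.

The polarities in this paper belong to feedbacks and operators. We do not identify them with the polarities of MLLP formulas. The usual interpretation of typed proofs is unaffected by our negative results (Proposition 2.3(d)).

## 2 Cut-systems and polarized feedback

**Notation:** $M$ is a von Neumann algebra on a Hilbert space $H$. Projections are identified with their ranges, and $P^\perp=1-P$. We write $\sim$ and $\precsim$ for Murray–von Neumann equivalence and subequivalence. A projection is *finite* if it is equivalent to no proper subprojection, and $M$ is finite if $1$ is. A *contraction* is an operator of norm at most $1$.

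**Definition 2.1 (Cut-system [Gi06]).** A *cut-system* in $M$ is a pair $(h,\sigma)$, where $h\in M$ is a hermitian contraction and $\sigma=S-T$ for orthogonal projections $S,T\in M$. We call $\sigma$ the *feedback*. Put $R=1-S-T$. Given $x\in R$, the *feedback equation* is
$$h(x+u)=x'+\sigma u,\qquad u\in S+T,\quad x'\in R.$$
Write $h=\begin{pmatrix}\alpha&\beta\\ \beta^*&\delta\end{pmatrix}$ on $R\oplus(S+T)$. The system is *invertible* if $\sigma-\delta$ is invertible on $S+T$. In that case $x'=\mathsf{Ex}(h,\sigma)x$, where
$$\mathsf{Ex}(h,\sigma)=\alpha+\beta(\sigma-\delta)^{-1}\beta^*. \tag{1}$$

For a proof, $\sigma\delta$ is nilpotent and (1) is the familiar sum $\alpha+\sum_n\beta(\sigma\delta)^n\sigma\beta^*$. A logical cut exchanges two wires, so it has both a positive and a negative part.

A feedback of a single sign can always be executed. The following operations are those of [Gi06]. Up to an affine change they are the shorted operators of Kreĭn and Anderson–Trapp [AT75].

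**Definition 2.2 (Polarized execution formulas).** For a projection $S\in M$ and $x\in S^\perp$, put
$$\langle \mathsf{Ex}^+_S(h)x,x\rangle=\sup_{y\in S}\big(\langle h(x+y),x+y\rangle-\|y\|^2\big),$$
$$\langle \mathsf{Ex}^-_S(h)x,x\rangle=\inf_{y\in S}\big(\langle h(x+y),x+y\rangle+\|y\|^2\big).$$

These define hermitian contractions in $S^\perp MS^\perp$. Indeed, replace $\|y\|^2$ by $\lambda^{-1}\|y\|^2$ in the first line, with $0<\lambda<1$. Completing the square gives the form of the operator
$$\alpha+\lambda\beta(1-\lambda\delta)^{-1}\beta^*, \tag{2}$$
where the blocks refer to $S^\perp\oplus S$. These operators lie between $\alpha$ and $1$ and increase with $\lambda$. Their strong limit is $\mathsf{Ex}^+_S(h)$. Also $\mathsf{Ex}^-_S(h)=-\mathsf{Ex}^+_S(-h)$.

Order-continuity leaves no other choice. The operators $\lambda h-(1-\lambda)$ increase to $h$ and give invertible systems with feedback $S$. Their values (1) increase to $\mathsf{Ex}^+_S(h)$.

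The two operations are characterized by reversible rules, for hermitian $k$ on $S^\perp$:
$$\mathsf{Ex}^+_S(h)\le k\iff h\le k+S,\qquad\qquad k\le \mathsf{Ex}^-_S(h)\iff k-S\le h .$$

A *strategy* for $\sigma=S-T$ splits $S$ and $T$ into finitely many orthogonal projections and executes these in some order, each with its sign. The two *focused* strategies give
$$\underline{\mathsf{Ex}}(h,\sigma)=\mathsf{Ex}^+_S\,\mathsf{Ex}^-_T(h),\qquad \overline{\mathsf{Ex}}(h,\sigma)=\mathsf{Ex}^-_T\,\mathsf{Ex}^+_S(h).$$
Their forms at $x\in R$ are respectively $\sup_y\inf_z Q$ and $\inf_z\sup_y Q$, where
$$Q(y,z)=\langle h(x+y+z),x+y+z\rangle-\|y\|^2+\|z\|^2,\qquad y\in S,\ z\in T. \tag{3}$$
The function $Q$ is concave in $y$ and convex in $z$. We also have the duality
$$\overline{\mathsf{Ex}}(-h,-\sigma)=-\underline{\mathsf{Ex}}(h,\sigma). \tag{4}$$

The next proposition is essentially in [Gi06].

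**Proposition 2.3 (Focalization).** *Let $S$ and $T$ be orthogonal, and $\sigma=S-T$.*

(a) $\mathsf{Ex}^+_S\mathsf{Ex}^+_T=\mathsf{Ex}^+_{S+T}$ *and* $\mathsf{Ex}^-_S\mathsf{Ex}^-_T=\mathsf{Ex}^-_{S+T}$.

(b) $\underline{\mathsf{Ex}}(h,\sigma)\le\overline{\mathsf{Ex}}(h,\sigma)$.

(c) *The value of every strategy for $\sigma$ lies between these two operators.*

(d) *If $(h,\sigma)$ is invertible, both equal* (1).

*Proof.* Part (a) says that suprema commute, as do infima. Part (b) is $\sup\inf\le\inf\sup$. Both operations are monotone, so (c) follows by sorting the steps with (b) and merging them with (a).

For (d), a solution $u=y+z$ of the feedback equation is a stationary point of $Q$, hence a saddle point. The value of $Q$ there is $\langle x',x\rangle$. ∎

**Definition 2.4 (Confluence).** A hermitian contraction $h\in M$ is *confluent* if $\underline{\mathsf{Ex}}(h,\sigma)=\overline{\mathsf{Ex}}(h,\sigma)$ for every feedback $\sigma\in M$. Equivalently, for each feedback all strategies agree.

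**Example 2.5 (The infinite wire).** Let $v:U\to U$ and $j:E\to U$ be isometries with $jj^*+vv^*=1$. On $E\oplus U\oplus U$ define
$$h(a,x,y)=(j^*x,\ ja+vy,\ v^*x),\qquad \sigma(a,x,y)=(0,y,x).$$
Then $h$ is a hermitian unitary, $S=\{(0,w,w)\}$ and $T=\{(0,w,-w)\}$.

When $v$ is the shift on $\ell^2(\mathbb N)$, this is a half-infinite chain of axiom links and cuts. A token that enters it never returns, so every term of the execution series is $0$. We shall need the following observation:

$$\text{if } \zeta\perp S \text{ and } h\zeta=-\zeta,\ \text{ or if } \zeta\perp T \text{ and } h\zeta=\zeta,\ \text{ then } \zeta\perp E. \tag{5}$$

Indeed, for $\zeta=(a,w,\mp w)$, the middle coordinate of the eigenvalue equation reads $ja\mp vw=\mp w$. Hence $\|a\|^2+\|w\|^2=\|w\|^2$.

## 3 Polarities and confluence

We first identify the difference between the two focused strategies with the defect of the modular law. We then give two conditions under which it vanishes. The main theorem says that these two conditions account for all confluent operators.

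### 3.1 Associativity of execution is the modular law

**Proposition 3.1 (Execution on projections).** *Let $h=2P-1$ for a projection $P$. Then*
$$\mathsf{Ex}^+_S(h)=2(P\vee S-S)-S^\perp,\qquad \mathsf{Ex}^-_T(h)=2(P\wedge T^\perp)-T^\perp .$$
*Consequently, for $\sigma=S-T$,*
$$\overline{\mathsf{Ex}}(h,\sigma)-\underline{\mathsf{Ex}}(h,\sigma)=2\Big[\big((S\vee P)\wedge T^\perp\big)-\big(S\vee(P\wedge T^\perp)\big)\Big]. \tag{6}$$

*Proof.* For $x\perp T$ and $z\in T$,
$$\langle h(x+z),x+z\rangle+\|z\|^2=2\|P(x+z)\|^2-\|x\|^2 .$$
The infimum of $\|P(x+z)\|$ is the distance from $x$ to $T\vee P^\perp$, which is $\|(P\wedge T^\perp)x\|$. This gives the second formula. Applying it to $-h$ gives $\mathsf{Ex}^+_S(h)=S^\perp-2(P^\perp\wedge S^\perp)$, which is the first.

Now apply the two formulas in turn, using $S\le T^\perp$. The $+1$ eigenspace of $\overline{\mathsf{Ex}}$ is $((S\vee P)\wedge T^\perp)-S$. That of $\underline{\mathsf{Ex}}$ is $(S\vee(P\wedge T^\perp))-S$. ∎

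The vanishing of (6) for all $P$ and all $S\le T^\perp$ is the modular law. It is classical that this law fails for the closed subspaces of an infinite-dimensional Hilbert space [BvN36].

For the infinite wire, (5) says that $P^\perp\wedge S^\perp$ and $P\wedge T^\perp$ are orthogonal to $E$. So $\mathsf{Ex}^+_S(h)$ has $1_E$ as a direct summand, and $\mathsf{Ex}^-_T(h)$ has $-1_E$. Therefore
$$\overline{\mathsf{Ex}}(h,\sigma)=1_E,\qquad\underline{\mathsf{Ex}}(h,\sigma)=-1_E .$$
Associativity thus fails already for two partial permutations. The effect resembles the ambiguity between an open and a short circuit at the far end of an infinite ladder network [Ze91].

### 3.2 Two commutation lemmas

**Lemma 3.2 (Finite feedback).** *If $T$ is finite, then $\underline{\mathsf{Ex}}(h,S-T)=\overline{\mathsf{Ex}}(h,S-T)$ for all $h$ and all $S\perp T$.*

*Proof.* The operator $h$ is the upper left corner of the hermitian unitary
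$$\begin{pmatrix}h&\sqrt{1-h^2}\\ \sqrt{1-h^2}&-h\end{pmatrix}\in M_2(M).$$
With feedback $\sigma\oplus0$, this has the same function (3) at $x\oplus 0$. So we may assume $h=2P-1$.

We follow the usual proof of modularity for finite algebras. Put
$$G=S\vee P,\qquad L=G\wedge T^\perp,\qquad L'=S\vee(P\wedge T^\perp)\le L .$$
Since $G\vee T^\perp=P\vee T^\perp$, the parallelogram law (F1) of Appendix 2 gives
$$G-L\ \sim\ (P\vee T^\perp)-T^\perp\ \sim\ P-(P\wedge T^\perp).$$
The middle projection lies under $T$, so all three are finite. Since $P\vee L'=G$ and $P\wedge L'=P\wedge T^\perp$, the same law gives $G-L'\sim P-(P\wedge T^\perp)$.

The finite projection $G-L'$ is thus equivalent to its subprojection $G-L$. Hence $L=L'$, and (6) vanishes. ∎

**Lemma 3.3 (Coercive feedback).** *If $ThT\ge(-1+\varepsilon)T$ for some $\varepsilon>0$, then $\underline{\mathsf{Ex}}(h,S-T)=\overline{\mathsf{Ex}}(h,S-T)$.*

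*Proof.* Fix $x\in R$ and put $m=\sup_y\inf_zQ$. For $\mu>0$ let $Q_\mu=Q-\mu\|y\|^2$. The stationary points of $Q_\mu$ are the solutions of
$$(1+\mu S-\sigma\delta)(y+z)=\sigma\beta^*x .$$
The real part of the operator on the left is $(1+\mu-ShS)\oplus(1+ThT)\ge\min(\mu,\varepsilon)$. So this operator is invertible, and $Q_\mu$ has a saddle point $(y_\mu,z_\mu)$. For every $y$,
$$Q(y,z_\mu)-\mu\|y\|^2\le Q_\mu(y_\mu,z_\mu)=\inf_zQ_\mu(y_\mu,z)\le m .$$

We have $Q(0,z)\ge\varepsilon\|z\|^2-2\|x\|\|z\|-\|x\|^2$. Taking $y=0$ therefore shows that the $z_\mu$ are bounded. Let $z$ be a weak limit along a sequence $\mu\to0$. The function $Q(y,\cdot)$ is convex and continuous, hence weakly lower semicontinuous. So $Q(y,z)\le m$ for all $y$, and $\inf\sup Q\le m$. ∎

### 3.3 Polarity characterizes confluence

For $0<\varepsilon<1$, let $P^+_\varepsilon$ and $P^-_\varepsilon$ be the spectral projections of $h$ for $[1-\varepsilon,1]$ and $[-1,-1+\varepsilon]$.

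**Definition 3.4 (Polarized operator).** A hermitian contraction $h\in M$ is

- *positively polarized* if $P^-_\varepsilon$ is finite for some $\varepsilon$;
- *negatively polarized* if $P^+_\varepsilon$ is finite for some $\varepsilon$;
- *polarized* if $1$ is a sum of orthogonal central projections $c_i$ such that each $c_ih$ is positively or negatively polarized in $c_iM$.

In a factor, a polarized operator is of one of the first two kinds. In $B(H)$ the condition says that the essential spectrum of $h$ does not contain both $1$ and $-1$. In a finite algebra every $h$ is polarized.

**Theorem 3.5 (confluence = polarity).** *Let $M$ be any von Neumann algebra. A hermitian contraction $h\in M$ is confluent if and only if it is polarized.*

*Proof.* We prove sufficiency here. Necessity is Proposition 3.7 below.

By (2), execution commutes with multiplication by central projections. By this and (4), we may assume that $p=P^-_\varepsilon$ is finite. Given $\sigma=S-T$, put
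$$T_0=T\wedge p^\perp,\qquad T_1=T-T_0 .$$
Then $T_0hT_0\ge(-1+\varepsilon)T_0$. Also $T_1\precsim p$ by (F1), so $T_1$ is finite. Now use Proposition 2.3(a), Lemma 3.3, Lemma 3.2 in the algebra $T_0^\perp MT_0^\perp$, and Proposition 2.3(a) again:
$$\begin{aligned}
\mathsf{Ex}^-_T\mathsf{Ex}^+_S(h)&=\mathsf{Ex}^-_{T_1}\mathsf{Ex}^-_{T_0}\mathsf{Ex}^+_S(h)
=\mathsf{Ex}^-_{T_1}\mathsf{Ex}^+_S\mathsf{Ex}^-_{T_0}(h)\\
&=\mathsf{Ex}^+_S\mathsf{Ex}^-_{T_1}\mathsf{Ex}^-_{T_0}(h)=\mathsf{Ex}^+_S\mathsf{Ex}^-_T(h).\qquad ∎
\end{aligned}$$

For the converse we look for an infinite wire inside $h$. Since $\pm1$ need not be eigenvalues, the wire will leak at every link. We must show that the two strategies still disagree.

Call a projection $P$ *large* if $cP$ is infinite for every nonzero central projection $c$.

**Lemma 3.6 (Orthogonal copies).** *Let $M\ne0$ be semifinite or of type III. There is a nonzero projection $e$ such that, for every decreasing sequence of large projections $P_n$, there are pairwise orthogonal $e_n\le P_n$ with $e_n\sim e$.*

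*Proof.* See Appendix 3. ∎

**Proposition 3.7 (Converse of polarization).** *Suppose $h$ is not polarized, and let $0<\eta<1$. There are a feedback $\sigma\in M$ and a unit vector $x\in\ker\sigma$ with*
$$\langle\overline{\mathsf{Ex}}(h,\sigma)x,x\rangle\ge1-\eta,\qquad\langle\underline{\mathsf{Ex}}(h,\sigma)x,x\rangle\le-1+\eta .$$

*Proof.* **(Step 1: the feedback.)** Take a maximal orthogonal family of nonzero central projections on each of which $h$ is positively or negatively polarized. The complement of their sum is nonzero. Cutting down to it, we may assume that all $P^\pm_\varepsilon$ are large. Cutting down further, we may assume that $M$ is semifinite or of type III.

Choose decreasing $\varepsilon_n>0$ with
$$\sum_{n\ge0}\sqrt{2(n+1)\varepsilon_n}\le\sqrt\eta .$$
Lemma 3.6 gives partial isometries $a_n,b_n\in M$ with initial projection $e$ and with ranges in $P^+_{\varepsilon_n}$ and $P^-_{\varepsilon_n}$ respectively. All these ranges are pairwise orthogonal. Put
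$$w_{2n}=\frac{a_n+b_n}{\sqrt2},\qquad w_{2n+1}=\frac{a_n-b_n}{\sqrt2}.$$
These too are partial isometries with initial projection $e$ and orthogonal ranges.

Let $S$ be the sum of the ranges of $w_{2n}+w_{2n-1}$ for $n\ge1$. Let $T$ be the sum of the ranges of $w_{2n}-w_{2n-1}$ for $n\ge1$. Take $\sigma=S-T$ and $x=w_0\xi$, for a unit vector $\xi\in e$.

**(Step 2: the upper value.)** We show that $\sup_yQ(y,z)\ge1-\eta$ for each $z\in T$. This supremum is continuous in $z$, because $\mathsf{Ex}^+_S(h)$ is bounded. So we may assume
$$z=\tfrac12\sum_{n=1}^N(w_{2n}-w_{2n-1})d_n,\qquad d_n\in e .$$
Put $d_n=0$ for $n>N$, and set
$$\xi_n=\xi+d_1+\dots+d_n,\qquad \ell=1+2\|z\|^2=\|\xi\|^2+\sum_n\|d_n\|^2 .$$
By Cauchy–Schwarz, $\|\xi_n\|\le\sqrt{(n+1)\ell}$.

Let $\theta_n$ equal $1$ for $n\le N$, decrease linearly to $0$ at $n=N+K$, and vanish afterwards. Define
$$\psi=\sum_{n\ge0}(\theta_nw_{2n}+\theta_{n+1}w_{2n+1})\,\xi_n .$$
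Its $w_0$-coordinate is $\xi$. For $n\ge1$, its $w_{2n}$- and $w_{2n-1}$-coordinates differ by $\theta_n(\xi_n-\xi_{n-1})=d_n$. Hence $\psi=x+y+z$ for some $y\in S$, and
$$Q(y,z)=\ell-\|(1-h)^{1/2}\psi\|^2 .$$

In terms of the $a_n$ and $b_n$,
$$\psi=\sum_n\frac{\theta_n+\theta_{n+1}}{\sqrt2}\,a_n\xi_n+\sum_n\frac{\theta_n-\theta_{n+1}}{\sqrt2}\,b_n\xi_n .$$
The second sum has norm $\|\xi_N\|/\sqrt{2K}$. Since $\|(1-h)^{1/2}a_n\|\le\sqrt{\varepsilon_n}$, we obtain
$$\|(1-h)^{1/2}\psi\|\le\sum_n\sqrt{2(n+1)\varepsilon_n\ell}+\frac{\|\xi_N\|}{\sqrt K}\le\sqrt{\eta\ell}+\frac{\|\xi_N\|}{\sqrt K}.$$
Letting $K\to\infty$ gives $\sup_yQ(y,z)\ge(1-\eta)\ell\ge1-\eta$.

**(Step 3: the lower value.)** Replace $h$ by $-h$ and exchange $a_n$ with $b_n$. This fixes $x$ and changes the sign of each $w_{2n+1}$, so it exchanges $S$ and $T$. Step 2 gives $\langle\overline{\mathsf{Ex}}(-h,-\sigma)x,x\rangle\ge1-\eta$. Now apply (4). ∎

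If $h$ is confluent, so is the result of executing any feedback on it. Thus polarized operators are closed under execution, and execution is associative on them.

### 3.4 The normal form theorem holds exactly in finite algebras

One might hope to recover associativity by giving up order-continuity. This is not possible.

Consider cut-systems in the corners of the matrix algebras over $M$. A *normal form over $M$* assigns to each of them a hermitian contraction $N(h,\sigma)$ in the corner $\ker\sigma$, subject to:

- **(N1)** $N(h,\sigma)$ is given by (1) when $(h,\sigma)$ is invertible.
- **(N2)** $N(h,\sigma+\tau)=N(N(h,\sigma),\tau)$ when $\sigma\tau=0$.
- **(N3)** $N$ commutes with unitary isomorphisms, and $N(k\oplus h,0\oplus\sigma)=k\oplus N(h,\sigma)$.

**Corollary 3.8 (Range of the normal form theorem).** *The following are equivalent:*

(a) *$M$ is finite.*

(b) *Every hermitian contraction in $M$ is confluent.*

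(c) *There is a normal form over $M$.*

*Proof.* If $M$ is finite, so are its matrix algebras and their corners. Theorem 3.5 then gives (b). Together with Proposition 2.3, it also shows that $N=\overline{\mathsf{Ex}}$ is a normal form.

If $M$ is not finite, it has a nonzero properly infinite central projection $c$. Write $c=p+q$ with $p\sim q\sim c$. Then $p-q$ is not polarized, so (b) fails. The failure of (c) is proved in Appendix 3. ∎

In particular, execution is associative for cut-systems carried by finite projections, as used in the hyperfinite GoI of [Gi11].

## 4 Constructing traced categories of contractions

We now pass to the categorical formulation. Operators need not be hermitian, and algebras need not be weakly closed. From the preceding sections we use only Example 2.5.

### 4.1 Operator categories

An *operator category* $\mathcal A$ has Hilbert spaces as objects, including $0$ and closed under $\oplus$. Its hom-sets are norm-closed linear spaces of bounded operators. They are closed under composition and adjoints, and contain the identities and the injections into direct sums. We also require every projection to *split*, that is, to equal $jj^*$ for an isometry $j$ of $\mathcal A$.

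A unital C\*-algebra $A\subseteq B(H)$ gives such a category. Its objects are the spaces $pH^n$, for projections $p\in M_n(A)$, and its arrows are matrices over $A$.

The contractions of $\mathcal A$ form a symmetric monoidal category $\mathsf{Con}(\mathcal A)$ under $\oplus$. For a C\*-algebra we write $\mathsf{Con}(A)$.

**Notation:** $(a,b)$ is a row and $(a;b)$ is a column. The blocks of $f:X\oplus U\to Y\oplus U$ are written $\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}$. A *solution* of $f$ is a triple $(x,u,y)$ of arrows of $\mathcal A$, with a common domain and of any norm, such that
$$f\circ(x;u)=(y;u).$$

**Definition 4.1 (Finite Rickart category).** $\mathcal A$ is *finite* if every isometry $X\to X$ is unitary. It is *Rickart* if every arrow $a$ has a *kernel*: an isometry $k$ with $ak=0$, through which every $x$ with $ax=0$ factors.

The second condition says that each endomorphism algebra is a Rickart C\*-algebra. It holds for von Neumann algebras.

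**Theorem 4.2 (traced = finite Rickart).** *$\mathsf{Con}(\mathcal A)$ has a trace if and only if $\mathcal A$ is finite and Rickart. The trace is then unique, and is characterized by*
$$\mathsf{Tr}^U(f)\,x=y\quad\text{for every solution }(x,u,y)\text{ of }f. \tag{7}$$

No continuity or uniformity is assumed of the trace. The proof occupies Sections 4.2–4.4.

### 4.2 Every trace solves the feedback equation

Let $\mathsf{Tr}$ be any trace on $\mathsf{Con}(\mathcal A)$. Then $f\mapsto\mathsf{Tr}(f^*)^*$ is also a trace, so each statement below has a dual. Writing $s$ for the symmetry, the axioms give
$$\mathsf{Tr}^{X\oplus U}\big((s\oplus1_U)(1_X\oplus f)\big)=\mathsf{Tr}^X\big(s\,(1_X\oplus\mathsf{Tr}^Uf)\big)=\mathsf{Tr}^Uf. \tag{8}$$

**Lemma 4.3 (Two forced cases).**

(a) *If $\gamma=0$ or $\beta=0$, then $\mathsf{Tr}f=\alpha$.*

(b) *If $\|\delta\|<1$, then $\mathsf{Tr}f=\alpha+\beta(1-\delta)^{-1}\gamma$.*

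*Proof.* (a) Let $\gamma=0$. The trace of $(\beta;\delta):0\oplus U\to Y\oplus U$ is the unique arrow $0\to Y$. By superposing, $\alpha\oplus(\beta;\delta)$ has trace $(\alpha;0)$. Also
$$\big((\tfrac12,\tfrac12)\oplus1\big)\big(\alpha\oplus(\beta;\delta)\big)=(\tfrac12\oplus1)f .$$
Naturality gives $\frac12\alpha=\frac12\mathsf{Tr}f$. The case $\beta=0$ is dual.

(b) Fix $\|\delta\|<\lambda<1$. Choose $\varepsilon>0$ so that $k=(\varepsilon,\lambda):U\oplus U\to U$ and $m=(\varepsilon;\lambda^{-1}\delta):U\to U\oplus U$ are contractions. Put
$$g=(1\oplus k)(s\oplus1)(1\oplus m)=\begin{pmatrix}0&\varepsilon\\ \varepsilon&\delta\end{pmatrix},\qquad\rho=\varepsilon^{-2}\,\mathsf{Tr}\,g .$$
For every contraction $f$ with lower right block $\delta$,
$$(t\varepsilon\oplus1)\,f\,(t\varepsilon\oplus1)=\big((t\varepsilon\alpha,t\beta)\oplus1\big)\,(1_X\oplus g)\,\big((t\varepsilon;t\gamma)\oplus1\big).$$
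For small $t>0$ all factors are contractions. Taking traces and dividing by $t^2\varepsilon^2$ gives
$$\mathsf{Tr}f=\alpha+\beta\rho\gamma .$$

It remains to find $\rho$. Sliding $k$ around the loop and using (8) gives $\mathsf{Tr}\,g=\mathsf{Tr}(mk)$. The contraction $mk$ has lower right block $\delta$, so the formula just proved gives $\mathsf{Tr}(mk)=\varepsilon^2+\varepsilon^2\rho\delta$. Hence $\rho=1+\rho\delta$, and $\rho=(1-\delta)^{-1}$. ∎

**Proposition 4.4 (Rigidity).** *Every trace on $\mathsf{Con}(\mathcal A)$ satisfies* (7).

*Proof.* Scale the solution so that $x$ is a contraction, and replace $f$ by $f(x\oplus1)$. We may then assume $x=1_X$, and must show $\mathsf{Tr}f=y$.

Let $\tilde f=(s\oplus1)(1_X\oplus f)$, with feedback object $X\oplus U$. By (8) it has the same trace as $f$. It satisfies $\tilde f\circ(1;1;u)=(y;1;u)$.

Put $\nu=(1+u^*u)^{1/2}$. Then $J=(1;u)\nu^{-1}$ is an isometry $X\to X\oplus U$. Let $J':U'\to X\oplus U$ split $1-JJ^*$. Conjugating the feedback wire of $\tilde f$ by the unitary $(J',J)$ gives
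$$f':X\oplus U'\oplus X\to Y\oplus U'\oplus X .$$
This has the same trace, and $f'\circ(1;0;\nu)=(y;0;\nu)$.

The last diagonal block of $f'$ is $J^*(0;u)\nu^{-1}=\nu^{-1}u^*u\,\nu^{-1}$, of norm less than $1$. By Lemma 4.3(b), the trace $g$ of $f'$ over the last summand satisfies $g\circ(1;0)=(y;0)$. By Lemma 4.3(a), $\mathsf{Tr}^{U'}g=y$. Vanishing finishes the proof. ∎

### 4.3 A trace forces kernels and finiteness

Assume again that $\mathsf{Con}(\mathcal A)$ has a trace.

**($\mathcal A$ is Rickart.)** It suffices to find a kernel for a contraction $a$. Put $b=(a^*a)^{1/2}$ and $c=(1-b^2)^{1/2}$, so that $ax=0$ iff $bx=0$. Let $t$ be the trace of the hermitian unitary
$$\begin{pmatrix}-c&b\\ b&c\end{pmatrix}.$$
It has the solution $(b,1+c,b)$. By Proposition 4.4 and its dual, $tb=b=bt$. Whenever $bx=0$ it also has the solution $(x,0,-x)$, so $tx=-x$.

Thus the contraction $e=\frac12(1-t)$ satisfies $be=0$, and $ex=x$ whenever $bx=0$. In particular $e^2=e$. An idempotent contraction is a projection, and a splitting of $e$ is a kernel of $a$.

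**($\mathcal A$ is finite.)** Given an isometry $v:U\to U$, form the wire $(h,\sigma)$ of Example 2.5 and put $P=\frac12(1+h)$. Let $i$ and $i_S$ be the inclusions of $E\oplus T$ and $S$, and let $t=\mathsf{Tr}^S(h)$.

Since $hP=P$, the triple $(i^*P,\,i_S^*P,\,i^*P)$ is a solution. The dual of Proposition 4.4 gives $Pi(1-t)=0$. Every vector in the range of $i(1-t)$ is therefore a $(-1)$-eigenvector of $h$ orthogonal to $S$. By (5), the first row of $t$ is $(1_E,0)$. Vanishing, naturality and Lemma 4.3(a) now give
$$\mathsf{Tr}^{U\oplus U}\big((1_E\oplus\sigma)h\big)=\mathsf{Tr}^T\big((1_E\oplus-1)\,t\big)=1_E .$$

The same argument for $(-h,-\sigma)$, using the other half of (5), gives $\mathsf{Tr}\big((-1_E\oplus\sigma)h\big)=1_E$. By naturality this trace is also $-1_E$. Hence $E=0$, and $v$ is unitary.

### 4.4 The trace of a finite Rickart category

Now let $\mathcal A$ be finite and Rickart. Its arrows have polar decompositions, by (F5). An arrow $x$ is *epic* if $bx=0$ implies $b=0$; *monic* is defined dually. The next lemma is a form of the Ore property of finite algebras, which goes back to Murray and von Neumann.

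**Lemma 4.5 (Common multiples).** *Let $g:X\to W$ and $k:U\to W$ be such that $bk=0$ implies $bg=0$. Then $gx=ku$ for some $u$ and some epic $x$.*

*Proof.* Restricting $k$ to the complement of its kernel, we may assume that $k$ is monic. Let $(x;u):Z\to X\oplus U$ be the kernel of $(g,-k)$.

By hypothesis, $(g,-k)$ and $k$ have the same range projection. Their polar decompositions show that the complement of $Z$ is unitarily isomorphic to $U$. So $X\oplus U\cong Z\oplus U$.

The arrow $x$ is monic, because $k$ is. Its polar part is therefore an isometry $w:Z\to X$. By finiteness, $w\oplus1_U$ is unitary. Hence $ww^*=1$, and $x$ is epic. ∎

**Construction of the trace.** Let $f$ be a contraction. Let $(x;u)$ be the kernel of $(\gamma,\delta-1)$, and put $y=\alpha x+\beta u$. Then $(x,u,y)$ is a solution through which every solution factors.

Since $\gamma\gamma^*+\delta\delta^*\le1$, the equation $b(1-\delta)=0$ implies $b\gamma=0$. By Lemma 4.5 some solution has an epic first component. Hence $x$ is epic.

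Since $f$ is a contraction, $y^*y\le x^*x$. Put $z=(x^*x-y^*y)^{1/2}$. The arrows $(y;z)$ and $x$ have the same modulus, so their polar decompositions are $w|x|$ and $w'|x|$. The contraction $t=(1,0)\,w\,w'^*$ satisfies $tx=y$. We define $\mathsf{Tr}^U(f)=t$.

This satisfies (7). It is the only arrow that does, because $x$ is epic. With Proposition 4.4, this proves uniqueness of the trace.

**Verification of the axioms.** In each case it suffices to compare the two sides after an epic arrow. Below, $(x,u,y)$ is a solution of $f$ with $x$ epic, unless stated otherwise.

1. *(Naturality in $Y$.)* The triple $(x,u,gy)$ solves $(g\oplus1)f$.
2. *(Naturality in $X$.)* Lemma 4.5 gives $gx'=xz$ with $x'$ epic. Then $(x',uz,yz)$ solves $f(g\oplus1)$, and $yz=\mathsf{Tr}(f)\,gx'$.
3. *(Sliding.)* If $(x,u,y)$ solves $f(1\oplus g)$, then $(x,gu,y)$ solves $(1\oplus g)f$.
4. *(Vanishing.)* For $U=0$, use $(1,0,f)$. If $(x,(u;u'),y)$ solves $f$ over $U\oplus U'$, then (7) shows that $(x,u,y)$ solves $\mathsf{Tr}^{U'}f$.
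5. *(Superposing.)* The triple $(1\oplus x,\,(0,u),\,g\oplus y)$ solves $g\oplus f$.
6. *(Yanking.)* The triple $(1,1,1)$ solves $s$.

This completes the proof of Theorem 4.2. ∎

For a finite von Neumann algebra, existence can also be deduced by applying [FS25] to the ring of affiliated operators.

### 4.5 Consequences for GoI

**Corollary 4.6.** *Let $A$ be a unital C\*-algebra.*

(a) *$\mathsf{Con}(A)$ is traced iff $A$ is a finite Rickart algebra. In that case $\mathsf{Int}(\mathsf{Con}(A))$ is compact closed.*

(b) *The trace commutes with adjoints and preserves isometries. It is uniform for all arrows: $(1\oplus k)f=g(1\oplus k)$ implies $\mathsf{Tr}f=\mathsf{Tr}\,g$.*

(c) *If $A$ is a finite von Neumann algebra, the series $\alpha+\sum_n\beta\delta^n\gamma$ converges to $\mathsf{Tr}f$ on a dense subspace. Its Abel means converge strongly to $\mathsf{Tr}f$.*

(d) *In any GoI situation [AHS02] or polarized GoI situation [HaS15] on $\mathsf{Con}(A)$, the reflexive object is $0$.*

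*Proof.* (a) Combine Theorem 4.2 with (F5), (F6) and [JSV96].

(b) Adjoints are preserved by uniqueness. If $f$ is an isometry, then $y^*y=x^*x$ with $x$ epic, so $\mathsf{Tr}f$ is an isometry. For uniformity, a solution $(x,u,y)$ of $f$ gives the solution $(x,ku,y)$ of $g$.

(c) Here an epic $x$ has dense range, and
$$\Big(\alpha+\sum_{n<N}\beta\delta^n\gamma\Big)x=y-\beta\delta^Nu .$$
Since $f$ is a contraction, $\sum_n\|\beta\delta^n\zeta\|^2\le\|\zeta\|^2$ for every vector $\zeta$. So the last term tends strongly to $0$. The Abel means $\alpha+\lambda\beta(1-\lambda\delta)^{-1}\gamma=\mathsf{Tr}(f(1\oplus\lambda))$ are contractions, so their convergence extends from the range of $x$ to all vectors.

(d) If $kj=1$ for contractions $j:U\oplus U\to U$ and $k:U\to U\oplus U$, then $j$ is an isometry. Finiteness forces $U=0$. ∎

## 5 GoI situations on Hilbert spaces

By Corollary 4.6(d), a model with a reflexive object must omit some contractions. Girard's original model keeps only the operators induced by partial injections [Gi89, HS06]. We now ask which invertible operators may be added to it.

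**Definition 5.1 (Operator GoI situation).** An *operator GoI situation* is a symmetric monoidal subcategory $\mathcal C$ of Hilbert spaces and contractions, under $\oplus$, such that:

1. $\mathcal C$ is closed under ${!X}=\ell^2(\mathbb N)\otimes X$ and ${!f}=1\otimes f$.
2. $\mathcal C$ contains the canonical isomorphisms ${!(X\oplus Y)}\cong{!X}\oplus{!Y}$ and ${!X}\cong X\oplus{!X}$, in both directions.
3. $\mathcal C$ has a trace, which equals $\lim_{\lambda\uparrow1}\big(\alpha+\lambda\beta(1-\lambda\delta)^{-1}\gamma\big)$ whenever this limit exists weakly.

**Theorem 5.2 (Decompositions commute).** *Let $u:A\oplus B\to C\oplus D$ be an isomorphism in an operator GoI situation. Then the projections of $A\oplus B$ onto $A$ and onto $u^{-1}C$ commute.*

*Proof.* Both $u$ and $u^{-1}$ are contractions, so $u$ is unitary. Use it to regard $C$ and $D$ as subspaces of $A\oplus B$. The category contains the arrow $W:A\oplus{!(A\oplus B)}\to B\oplus{!(A\oplus B)}$ given by
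$$W\big(a,(x_n,y_n)_{n\ge0}\big)=\big(y_0,(x_{n-1},y_{n+1})_{n\ge0}\big),\qquad x_{-1}=a .$$
No path leads from the input to the output, so $\mathsf{Tr}\,W=0$. We compute this trace again in two stages, starting with
$$G=\mathsf{Tr}^{!C}(W)=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}:A\oplus{!D}\to B\oplus{!D}.$$

**(The scalar case.)** Let $A=B=\mathbb C$. Let $C$ and $D$ be spanned by $(c,s)$ and $(-s,c)$, where $c,s>0$ and $c^2+s^2=1$. Write $C_n,D_n$ for the $n$-th copies of these vectors, and $\mathrm{in},\mathrm{out}$ for the input and output unit vectors. Then
$$\begin{aligned}
W(\mathrm{in})&=cC_0-sD_0,\\
W(C_n)&=c\,(cC_{n+1}-sD_{n+1})+s\,(sC_{n-1}+cD_{n-1}),\\
W(D_n)&=-s\,(cC_{n+1}-sD_{n+1})+c\,(sC_{n-1}+cD_{n-1}).
\end{aligned}$$
For $n=0$ the last bracket is replaced by $\mathrm{out}$.

The corner of $W$ on ${!C}$ is a random walk. It steps up with probability $c^2$, steps down with probability $s^2$, and is killed at $-1$. Let $g(m,n)<\infty$ be the expected number of visits to $n$, starting from $m$. Each matrix entry of the Abel means converges to a finite linear expression in these numbers.

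The probability of returning to $0$ is $\min(c^2,s^2)$, so $g(0,0)=1/\max(c^2,s^2)$. Hence
$$\alpha=c\,g(0,0)\,s=\min(s/c,\,c/s)>0 .$$

- If $c\ge s$, the recurrence for $g(0,\cdot)$ gives $g(0,n)=c^{-2}$ for all $n$. The $D_n$-coordinate of $\gamma(\mathrm{in})$ is then $c^{-1}(-cs+sc)=0$ for $n\ge1$, and $-s+c^{-1}sc=0$ for $n=0$. So $\gamma=0$.
- If $c\le s$, the walk reaches $0$ almost surely, so $g(m,0)=s^{-2}$ for all $m$. Then $\beta(D_n)=(-sc+cs)s^{-1}=0$ for $n\ge1$, and $\beta(D_0)=c-sc\,s^{-1}=0$. So $\beta=0$.

**(The general case.)** By Halmos's theorem (F7), $A\oplus B$ splits into the four intersections of $A,B$ with $C,D$, and a generic part. The construction respects this splitting. On each intersection the Abel means do not depend on $\lambda$, and either $A$ or $B$ is zero.

On the generic part, $c$ and $s$ are injective positive operators. The matrix entries of the Abel means are the functions of $c$ from the scalar case. The means are contractions, so by bounded convergence they converge weakly, and their limit is $G$.

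Split the generic part by the spectral projection for $c\ge s$. We get $\gamma=0$ on one summand and $\beta=0$ on the other. Thus $\beta\delta^n\gamma=0$ for all $n$, and $\mathsf{Tr}^{!D}G=\alpha$.

By sliding and vanishing, $\alpha=\mathsf{Tr}\,W=0$. But $\alpha$ is injective on the generic part. So that part is zero, and the two projections commute. ∎

It follows that, on each object, the projections onto summands of decompositions in $\mathcal C$ generate an abelian von Neumann algebra. Every isomorphism of $\mathcal C$ preserves these algebras.

**Corollary 5.3 (Admissible unitaries).** *A unitary matrix $u\in U(n)$ and its inverse lie in an operator GoI situation containing Girard's model if and only if $u$ is a permutation matrix with phases.*

*Proof.* By Theorem 5.2, each coordinate projection $e_i$ commutes with each $u^{-1}e_ju$. So every entry of $u$ has modulus $0$ or $1$.

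Conversely, partial injections weighted by phases form an operator GoI situation. The trace follows the unique path from each basis vector and multiplies the phases along it. ∎

## 6 Conclusion and Future Work

We have located the Church–Rosser property of the execution formula at three levels. For a single hermitian contraction it is equivalent to polarity. For a von Neumann algebra it is equivalent to finiteness, and a trace over a C\*-algebra requires in addition the existence of kernels. For a category with the standard exponential, it forces all decompositions to commute.

Three questions remain.

(1) Confluence quantifies over all feedbacks. For one given feedback, dilation and (6) describe the obstruction in terms of projections. Is there a syntactic discipline for nets with recursion that excludes it? It would be interesting to know whether the multipoints of [HaS15] can express such a discipline.

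(2) Corollary 5.3 settles the invertible case. Which sets of non-invertible matrices generate an operator GoI situation?

(3) In a finite algebra, execution is total but reflexive objects are unavailable. How much of polarized linear logic with additives and exponentials can be interpreted there, with execution an exact invariant of cut-elimination?

## 7 Appendices

### 7.1 Appendix 1: The trace axioms

A trace [JSV96] on a symmetric monoidal category $(\mathcal C,\oplus,0,s)$ is a family of maps $\mathsf{Tr}^U:\mathcal C(X\oplus U,Y\oplus U)\to\mathcal C(X,Y)$ satisfying:

- *(Naturality)* $\mathsf{Tr}^U((g\oplus1)f(g'\oplus1))=g\,\mathsf{Tr}^U(f)\,g'$.
- *(Sliding)* $\mathsf{Tr}^U((1\oplus g)f)=\mathsf{Tr}^V(f(1\oplus g))$, for $f:X\oplus U\to Y\oplus V$ and $g:V\to U$.
- *(Vanishing)* $\mathsf{Tr}^0f=f$ and $\mathsf{Tr}^{U\oplus V}f=\mathsf{Tr}^U\mathsf{Tr}^Vf$.
- *(Superposing)* $\mathsf{Tr}^U(g\oplus f)=g\oplus\mathsf{Tr}^Uf$.
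- *(Yanking)* $\mathsf{Tr}^U(s_{U,U})=1_U$.

### 7.2 Appendix 2: Facts on operator algebras

Facts (F1)–(F4) concern von Neumann algebras; see [KR86, Chapter 6].

**(F1)** $(P\vee Q)-Q\sim P-(P\wedge Q)$. In particular, $P-(P\wedge Q^\perp)\precsim Q$.

**(F2)** Finite projections are closed under subequivalence and finite joins. Matrix algebras over a finite algebra are finite.

**(F3)** Every algebra is the sum of a finite and a properly infinite central summand, and also of a semifinite and a type III central summand. A properly infinite projection is a sum of two, and also of countably many, orthogonal projections equivalent to itself. In type III every nonzero projection is properly infinite.

**(F4)** Every nonzero projection dominates a nonzero countably decomposable one. A countably decomposable projection is subequivalent to every large projection.

**(F5)** Matrix algebras over a Rickart C\*-algebra are Rickart. Every element has a polar decomposition $a=w|a|$, where $w^*w$ and $ww^*$ are the right and left support projections of $a$ [AG93]. For an arrow $X\to Y$, we apply this in the endomorphism algebra of $X\oplus Y$.

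**(F6)** Matrix algebras over a finite Rickart C\*-algebra are finite [Han79].

**(F7)** Let $A,C$ be closed subspaces of a Hilbert space, with orthogonal complements $B,D$. After removing the four intersections of $A,B$ with $C,D$, the space can be identified with $K\oplus K$ so that $A=K\oplus0$ and $C=\{(c\xi,s\xi):\xi\in K\}$. Here $c,s$ are commuting injective positive operators with $c^2+s^2=1$ [Hal69].

### 7.3 Appendix 3: Omitted Proofs

**Proof of Lemma 3.6.** Suppose $M$ is semifinite. Choose $e\neq0$ finite and countably decomposable. Given $e_0,\dots,e_{n-1}$, their sum $q$ is finite. By (F1), so is $P_n-(P_n\wedge q^\perp)$. Hence $P_n\wedge q^\perp$ is large, and by (F4) it contains a copy $e_n$ of $e$.

Suppose $M$ is of type III. Choose $e\ne0$ countably decomposable. Put $D_k=P_k-P_{k+1}$ and $D_\infty=\bigwedge_kP_k$. By (F3), write each $D_k$, for $k\le\infty$, as $\sum_nD_{k,n}$ with $D_{k,n}\sim D_k$. The projections
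$$Q_n=D_{\infty,n}+\sum_{n\le k<\infty}D_{k,n}$$
are pairwise orthogonal, with $Q_n\le P_n$ and $Q_n\sim P_n$. By (F4), each contains a copy of $e$. ∎

**Proof of (c) $\Rightarrow$ (a) in Corollary 3.8.** Let $N$ be a normal form and $v\in M$ an isometry. Let $(h,\sigma)$ be the wire of Example 2.5. We show that $E=0$.

*(Plugging.)* Let $k=\begin{pmatrix}k_0&m\\ m^*&0\end{pmatrix}$ be a hermitian contraction on $Z\oplus R$, and let $g=\begin{pmatrix}\alpha&\beta\\ \beta^*&\delta\end{pmatrix}$ be one on $R\oplus V$. The feedback on $k\oplus g$ that exchanges the two copies of $R$ gives an invertible system. By (N1), its normal form is
$$k*g=\begin{pmatrix}k_0+m\alpha m^*&m\beta\\ \beta^*m^*&\delta\end{pmatrix}.$$
By (N2) and (N3), for every feedback $\tau$ supported in $V$,
$$N(k*g,\tau)=k*N(g,\tau). \tag{9}$$
Taking $k_0=0$ and $m$ a coordinate projection shows that $N$ commutes with compressing the external space.

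*(Self-similarity.)* Identify $S$ with $U$ by $w\mapsto(0,w,w)/\sqrt2$. The compression of $h$ to $E\oplus S$ is
$$F=\begin{pmatrix}0&j^*/\sqrt2\\ j/\sqrt2&(v+v^*)/2\end{pmatrix}.$$
Put $r=N(F,1_U)$. Under the unitary $(j,v):E\oplus U\to U$, the operator $F$ becomes $k*F$, where
$$k_0=\frac1{\sqrt2}\begin{pmatrix}0&1\\ 1&0\end{pmatrix},\qquad m=\frac1{\sqrt2}\begin{pmatrix}0\\ 1\end{pmatrix}.$$
This $k$ has eigenvalues $0,\pm1$, so it is a contraction. Execute the inner copy of $U$ by (9), and then the inner copy of $E$ by (N1):
$$r=N\left(\begin{pmatrix}0&1/\sqrt2\\ 1/\sqrt2&r/2\end{pmatrix},\,0\oplus1_E\right)=(2-r)^{-1}.$$
So $(1-r)^2=0$. Since $r$ is hermitian, $r=1$.

*(Conclusion.)* The contraction $N(h,S)$ has $E$-corner $r=1$, so it has $1_E$ as a direct summand. By (N2) and (N3), $N(h,\sigma)=1_E$.

The operation $(g,\tau)\mapsto-N(-g,-\tau)$ is also a normal form. The same argument therefore gives $N(-h,-\sigma)=-1_E$. But $\mathrm{diag}(1,-1,1)$ conjugates $(h,\sigma)$ to $(-h,-\sigma)$ and fixes $E$. By (N3), $1_E=-1_E$, so $E=0$. ∎
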